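# A perfect one-way spin switch for interacting spin-orbit-coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-independent barrier swept through a spin-orbit-coupled Bose-Einstein condensate can flip the spin in one direction only. In the experiment that introduced this switch, the efficiency peaked at 85.8%, and its authors identified atomic interactions as the main intrinsic limitation. Here we prove that, within Gross-Pitaevskii theory, interactions impose no such limit. In a uniform gas, a single moving potential can convert both spin inputs exactly, without reflection, into any outputs allowed by two conservation laws. This holds for arbitrary interaction constants and at all but at most two sweep speeds. We also give an explicit two-step switch and bound its error in a trapped condensate independently of the interaction strength. For the axial trap and chemical potential of the experiment, two sudden kicks are guaranteed to put at least 99.6% of the atoms in the target spin state in 74 μs.

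---

A switch that writes a chosen spin value, whatever value was stored before, is a basic element of a spin memory. Spin-orbit (SO) coupling allows such a switch to be driven without magnetic fields. In Raman-dressed atomic gases [1] it breaks Galilean invariance [2], so that a scalar potential acts differently on the two spins depending on its direction of motion.

Mossman *et al.* [3] realized this idea by sweeping a Gaussian barrier through a ⁸⁷Rb Bose-Einstein condensate (BEC). Their switch flips the spin on reflection and operates between about 1 and 9 mm s⁻¹. Its best measured efficiency was 85.8%. Their simulations approach 100% only when interactions are removed, because the incoming and flipped atoms overlap and modulate the density.

Later studies treated a single atom meeting a moving rectangular barrier [4] or carried by a moving δ-well [5]. Force-driven spin flips had been observed earlier with negligible interactions [6]. A scheme with a moving trap and time-dependent SO coupling is exact for an ideal gas but degrades as interactions grow [7]. To our knowledge, no previous work gives an exact one-way switch for an interacting gas, or an error bound uniform in the interaction strength.

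In this work, we obtain both by flipping the spin in transmission, so that no reflected gas meets the incoming one. All results are analytical and refer to the Gross-Pitaevskii equation (GPE).

## Results

### Exact one-way switching at finite sweep speed

We set $\hbar=1$ and use the recoil momentum and recoil energy $E_r$ as units. A potential with speed $v_b>0$ then has $v=2v_b/v_r$, where $v_r$ is the recoil velocity. The GPE is

$$
i\partial_t\psi=[h(p)+G(\psi)+V(x-vt)]\psi,\qquad
h(p)=(p+\sigma_z)^2-\frac{\delta}{2}\sigma_z+\frac{\Omega}{2}\sigma_x. \tag{1}
$$

Here $\Omega>0$ is the Raman coupling and $\delta$ the detuning. The matrix $G$ is diagonal, with entries $G_\sigma=\sum_{\sigma'}g_{\sigma\sigma'}|\psi_{\sigma'}|^2$.

We call a plane-wave solution $\sqrt n\,e^{i(qx-\mu t)}\chi$ in a constant potential a *stream*. Its Bloch vector is $\mathbf s=\chi^\dagger\boldsymbol\sigma\chi$. Its energy and flux in the frame of the potential are

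$$
\lambda=\mu-vq,\qquad j=n(2q+2s_z-v).
$$

The two *memory states*, ↑ and ↓, are the streams of equal density at rest in the two wells of the dispersion. In the *symmetric case* ($\delta=0$, all $g_{\sigma\sigma'}=g\ge0$, $\Omega<4$) they have

$$
q=\mp q_m,\qquad \mathbf s=(-\Omega/4,\,0,\,\pm q_m),\qquad q_m=\sqrt{1-\Omega^2/16}.
$$

A travelling solution conserves $\lambda$ and $j$. Our main result is that these are the only constraints.

**Result 1.** *Let the $g_{\sigma\sigma'}$ be arbitrary real numbers and $v\neq\delta/2$. Take finitely many input streams in the potential $0$, with distinct $\lambda$ and nonzero $j$. Assign to each an output stream in a common potential $U$, with the same $\lambda$ and $j$. Then there is one profile $V(\xi)$, $\xi=x-vt$, with these properties:*

- *$V=0$ for $\xi>0$, $V=U$ for $\xi<-L$ with $L$ finite, and $V$ takes finitely many constant steps in between.*
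- *For each input, Eq. (1) has an exact solution equal to that input for $\xi>0$ and to its assigned output, up to a phase, for $\xi<-L$.*

The proof is in Methods. Applied to the memory states, it gives three kinds of switch (Supplementary Note 1).

i) *Complete reset.* For any $\eta<1$ there is a profile that converts both memory states entirely into streams whose bare ↓ fraction exceeds $\eta$. This holds for any interaction constants and at every speed, except $v=\delta/2$ and the one speed at which $\lambda_\uparrow=\lambda_\downarrow$. In the symmetric case no speed is excluded.

ii) *Rest-to-rest writing.* For every $v\ne\delta/2$ there is a profile that turns the ↑ memory state exactly into the ↓ memory state. In the symmetric case at large $v$, the same profile can also keep a ↓ input in the ↓ branch of the lower band.

iii) *Localized barrier.* In the symmetric case, for $v>(1+\Omega/4)^2/q_m$, there is a profile with $U=0$ that is perfectly transparent to ↓ and converts ↑ entirely into a stream with $s_z<0$.

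The map $x\to-x$, ↑ ↔ ↓ preserves the form of Eq. (1). The same statements therefore hold for a left-moving potential with the spins exchanged, which completes the one-way operation proposed in Ref. [3].

### An explicit fast switch

At high speed the profile can be written down. Let $V=v\,a(\tau)$ with $\tau=t-x/v$. An atom that starts at quasimomentum $q_0$ is kicked to $q=q_0+a$, and its spinor should follow

$$
i\dot\chi=h(q)\chi. \tag{2}
$$

At $\delta=0$ this describes precession about the field $(\Omega,0,4q)$. In the symmetric case we choose a staircase of two equal steps:

$$
a(\tau)=\begin{cases}0,&\tau<0,\\ q_m,&0<\tau<T,\\ 2q_m,&\tau>T,\end{cases}
\qquad T=\frac{\pi}{\Omega},\qquad \Omega=\frac{8}{\sqrt{4k^2+3}}, \tag{3}
$$

where $k$ is a positive integer.

The first step takes the ↑ input to $q=0$, where it rotates by $\pi$ about the $x$ axis to $(-\Omega/4,0,-q_m)$. The second step takes it to $q=q_m$. It is then exactly the ↓ memory state, at rest.

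The ↓ input is taken to $q=2q_m$. Its precession frequency is $\sqrt{64-3\Omega^2}=2k\Omega$, so it makes $k$ full turns. Both inputs therefore have exactly the same spinor at $\tau=T$.

Jumping to an avoided crossing and waiting there is a known control strategy [8], as is hiding a detuned transition in full turns [9]. Here the two are combined using only the motion of a scalar potential.

**Result 2.** *Let all $g_{\sigma\sigma'}=g$, and fix $g$, the density $n$, a piecewise constant $a$ and an interval $0\le\tau\le\tau_1$. For large $v$, the travelling solution that equals a memory state ahead of the front is $\sqrt n\,\chi(\tau)+O(1/v)$ on this interval, up to a phase.*

The staircase thus has error probability $O(v^{-2})$ at any fixed interaction strength (Supplementary Note 2). For $k=2$ we have $\Omega=1.835$, close to the value 1.53 of Ref. [3]. At $v_b=0.15$ m s⁻¹, the steps are $46E_r$ high and 11 μm apart.

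### Trapped condensates

We now add an axial trap $\omega^2x^2/4$ and normalize $\|\psi\|=1$. The gas may be one-dimensional, or three-dimensional with any spin-independent transverse Hamiltonian $H_\perp$ that does not depend on $x$. We take all $g_{\sigma\sigma'}=g\ge0$ and define

$$
\mathcal P[\psi]=\langle H_\perp\rangle+\frac{\omega^2}{4}\langle x^2\rangle+\frac g2\int|\psi|^4 .
$$

Let $\phi$ be the scalar ground state, which minimizes $\|p\phi\|^2+\mathcal P[\phi]$. Its energy above the axial Thomas-Fermi minimum is

$$
\varepsilon=\|p\phi\|^2+\mathcal P[\phi]-\inf\mathcal P .
$$

The gas starts in $\phi\,e^{iq_0x}\chi(0)$. We write the control as $V=-\dot a(t)x+V_1(x,t)$, where $a$ starts from zero and $V_1$ is any departure from a uniform force. Let $Q(t)$ be the fraction of atoms whose spinor is orthogonal to the solution $\chi(t)$ of Eq. (2).

**Result 3.** *For every $g\ge0$ we have $\varepsilon\le\omega/2$ and*

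$$
\sqrt{Q(T)}\le\frac12\Big(\sqrt\varepsilon+\int_0^TF\,dt\Big)\sinh\int_0^T\kappa\,dt. \tag{4}
$$

*Here $F=\omega^2|X|/2+\|\psi\,\partial_xV_1\|$, $X=2\int_0^t(q+s_z)\,dt'$, and*

$$
\kappa=\max\Big\{4\sqrt{s_x^2+s_y^2},\ \sqrt{(\Omega+4s_x)^2+16s_y^2}\Big\}\le4+\Omega .
$$

The proof is in Supplementary Notes 3 and 4. For a smooth travelling profile $V=v\,a(t-x/v)$, with $v\ge1$ and $\omega\le1$, it gives

$$
\sqrt{Q(T)}\le C\Big(\sqrt\omega+\frac{1+\|x\phi\|}{v}\Big), \tag{5}
$$

where $C$ does not depend on $g$. Rounding the edges of the staircase changes $\chi$, up to a phase, by at most $2\int|\Delta a|\,dt$. Hence any efficiency below one is attained at finite speed in a sufficiently weak trap, and the required $\omega$ is independent of the interaction strength.

For a numerical guarantee we use the one-dimensional GPE with the scales of Ref. [3]: axial frequency 3.07 Hz, $E_r=h\times3684$ Hz, and Thomas-Fermi chemical potential $0.55E_r$. We apply Eq. (3) with $k=2$ as two sudden uniform kicks, 74 μs apart. Supplementary Note 4 shows that

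$$
Q_{\uparrow\to\downarrow}\le3.8\times10^{-3},\qquad Q_{\downarrow\to\downarrow}\le5\times10^{-5}. \tag{6}
$$

The dressed target state has bare ↓ weight 94.4%. The bare ↓ fraction after switching, which is the quantity reported as 85.8% in Ref. [3], is guaranteed to exceed 91%.

## Discussion

The efficiency limit and the velocity window found in Ref. [3] belong to the barrier used there. Result 1 removes both, and Result 3 shows that a trap does not restore an interaction-dependent ceiling. The explicit switch is also nearly as fast as possible. For any scalar control, $d\langle\sigma_z\rangle/dt=\Omega\langle\sigma_y\rangle$, so reversing the polarization $q_m$ takes at least $2\arcsin(q_m)/\Omega$. For $k=2$, Eq. (3) takes 1.44 times this minimum.

The results have limits. Result 1 is an existence statement for a uniform gas. It does not bound the height or length of the profile, which may contain attractive segments, and it does not assert dynamical stability. Results 2 and 3 assume equal interaction constants, which holds to 0.5% in ⁸⁷Rb. Equation (6) applies to the sudden limit at $\delta=0$ and $\Omega=1.835$. It omits the Raman heating present in the measurement, so it is a guarantee within the model and remains to be tested experimentally.

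## Methods

**Spatial dynamics.** We treat $\xi$ as time and $V$ as a control. Related transfer-matrix viewpoints appear for the linear scalar problem in Refs. [10,11]. We use the standard enlargement technique of geometric control [12,13].

For input $\alpha$, put $\psi=e^{-i\lambda_\alpha t+iv\xi/2}w_\alpha(\xi)$ and $y_\alpha=w_\alpha'+i\sigma_zw_\alpha$. Equation (1) becomes

$$
w_\alpha'=y_\alpha-i\sigma_zw_\alpha,\qquad
y_\alpha'=-i\sigma_zy_\alpha+[V+M-E_\alpha+G(w_\alpha)]w_\alpha,
$$

with $M=D\sigma_z+\Omega\sigma_x/2$, $D=v-\delta/2\neq0$ and $E_\alpha=\lambda_\alpha+v^2/4$.

Each flux $j_\alpha=2\,\mathrm{Im}(w_\alpha^\dagger y_\alpha)$ is conserved. It is a Hermitian form of signature $(2,2)$, so the connected group $SU(2,2)$ acts transitively on each of its nonzero level sets. Let $\mathcal M$ be the product of these level sets over $\alpha$. The input data and the output data are two points of $\mathcal M$. It suffices to steer any point of $\mathcal M$ to any other, because the solutions continue as the prescribed streams outside the steering interval.

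The vector field is $\mathsf Z+V\mathsf B$, with $\mathsf Z=\mathsf A+\mathsf R+\mathsf K+\mathsf N$. On each pair $(w,y)$,

$$
\mathsf A=(y,0),\quad \mathsf B=(0,w),\quad \mathsf R=-i\sigma_z(w,y),
$$

$$
\mathsf K=(0,(M-E_\alpha)w),\quad \mathsf N=(0,G(w)w).
$$

All five fields are tangent to $\mathcal M$.

**Removing the interaction.** Call a field *available* if its forward trajectory from any point lies in the closure of the set reachable from that point with piecewise constant $V$. Four rules hold:

- Positive combinations of available fields are available, by the Trotter formula.
- Limits of available fields, in $C^1$ on compact sets, are available, by continuous dependence.
- If a linear field and its negative are available, conjugation by its flow preserves availability.
- If an available linear field generates a bounded group, its negative is available, because the flow returns arbitrarily close to the identity.

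We apply them in five steps.

1. Dividing $\mathsf Z+V\mathsf B$ by $|V|$ and letting $V\to\pm\infty$ gives $\pm\mathsf B$.
2. The flow of $\mathsf B$ is $y\to y+rw$. It turns $\mathsf Z$ into $\mathsf Z-r\mathsf S-r^2\mathsf B$, where $\mathsf S=(w,-y)$. Adding $r^2\mathsf B$, dividing by $|r|$ and letting $r\to\mp\infty$ gives $\pm\mathsf S$.
3. The flow of $\mathsf S$ is $(w,y)\to(w/\ell,\ell y)$. It turns $\mathsf Z$ into
$$
\ell^{-2}\mathsf A+\mathsf R+\ell^2\mathsf K+\ell^4\mathsf N. \tag{7}
$$
Multiplying by $\ell^2$ and letting $\ell\to0$ gives $\mathsf A$. The flow of $\mathsf A-\mathsf B$ is periodic, so $-\mathsf A$ is also available.
4. Subtracting $\ell^{-2}\mathsf A$ from (7) and letting $\ell\to0$ gives $\mathsf R$. Its flow is periodic, which gives $-\mathsf R$.
5. Subtracting $\mathsf R$ as well leaves $\mathsf K+\ell^2\mathsf N$ up to a positive factor, whose limit is $\mathsf K$. For large $c$, the field $\mathsf A+\mathsf K-c\mathsf B$ describes stable harmonic oscillators, so its negative is available. This gives $-\mathsf K$.

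Thus $\pm\mathsf A,\pm\mathsf B,\pm\mathsf R,\pm\mathsf K$ are all available, whatever the interaction constants.

**Generating the group.** Let $e_+,e_-$ be the raising and lowering matrices on the pair $(w,y)$, let $e_0=\mathrm{diag}(1,-1)$, and let $\hat E$ multiply stream $\alpha$ by $E_\alpha$. Then

$$
\mathsf A=e_+\otimes1,\quad \mathsf B=e_-\otimes1,\quad \mathsf R=-i\,1\otimes\sigma_z,\quad \mathsf K=e_-\otimes(M-\hat E).
$$

Let $\mathfrak g$ be the Lie algebra they generate. It contains $sl(2,\mathbb R)\otimes1$. Hence whenever it contains $e_-\otimes O$, it contains $sl(2,\mathbb R)\otimes O$.

Since $\Omega\ne0$, commuting $\mathsf K$ with $\mathsf R$ once and twice gives $e_-\otimes\sigma_y$ and $e_-\otimes\sigma_x$. Subtraction gives $e_-\otimes(D\sigma_z-\hat E)$. Next,

$$
[\,e_0\otimes\sigma_x,\ e_0\otimes(D\sigma_z-\hat E)\,]=-2iD\;1\otimes\sigma_y .
$$

Since $D\neq0$, $\mathfrak g$ contains all spin rotations. It therefore contains $e_-\otimes\sigma_z$ and $e_-\otimes\hat E$ separately. The fifteen elements $sl(2,\mathbb R)\otimes\{1,\sigma_x,\sigma_y,\sigma_z\}$ and $1\otimes i\sigma_{x,y,z}$ span $su(2,2)$, acting identically on all streams.

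As in ensemble control [14], repeated commutators within $sl(2,\mathbb R)\otimes\hat E$ produce $sl(2,\mathbb R)\otimes P(\hat E)$ for every real polynomial $P$. The $E_\alpha$ are distinct, so $P$ can single out any one stream. Because $su(2,2)$ is simple, further commutators give the full algebra on that stream alone.

Products of the available flows thus form an independent $SU(2,2)$ for each stream, which acts transitively on $\mathcal M$. The set reachable from any point is therefore dense.

**Exact steering.** The Lie algebra generated by $\mathsf Z$ and $\mathsf B$ contains $\mathsf S=\pm[\mathsf Z,\mathsf B]$. By (7), the four terms of $\mathsf Z$ have distinct eigenvalues under commutation with $\mathsf S$, so each belongs to this algebra. The algebra therefore contains $\mathfrak g$ and spans every tangent space of $\mathcal M$.

Krener's theorem [15,13] states that, under this spanning condition, the set reachable from a point with piecewise constant controls has nonempty interior. Applied to the reversed system, it gives an open set of points that can be steered exactly to the target. The dense set reachable from the starting point meets this open set. Joining the two controls proves Result 1. ∎

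## Supplemental Material

### Supplementary Note 1

Both memory states have $j=-nv\ne0$. We need only find outputs with matching $\lambda$ and $j$.

*Case i.* Take $\mathbf s=(\sin\vartheta,0,-\cos\vartheta)$ and density $n'$. Write $G_\uparrow-G_\downarrow=n'\gamma(\vartheta)$, where $\gamma$ is smooth and bounded. This spinor is a stream if $4q=\delta-n'\gamma-\Omega\cot\vartheta$. The flux condition becomes

$$
n'\Big[\tfrac{\Omega}{2}\cot\vartheta+2\cos\vartheta+v-\tfrac{\delta}{2}+\tfrac{n'\gamma}{2}\Big]=nv .
$$

For small $\vartheta>0$ this has a continuous positive root $n'(\vartheta)$ that tends to zero with $\vartheta$. Along this branch $q\to-\infty$ and $\lambda-U=q^2+O(|q|)\to\infty$. By the intermediate value theorem, every sufficiently negative $U$ admits a matching output for both inputs, with $\vartheta$ as small as desired. The bare ↓ fraction is $\cos^2(\vartheta/2)$.

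*Case ii.* Choose $U=\lambda_\uparrow-\lambda_\downarrow$, so that the ↓ memory state in the potential $U$ matches the ↑ input.

In the symmetric case $U=2vq_m$, and the bands are $E_\pm(q)=q^2+1\pm\sqrt{4q^2+\Omega^2/4}$. The flux fixes the output density as $n'=nv/(v-E_\pm'(q))$. A lower-band output for the ↓ input must satisfy

$$
E_-(q)-E_-(q_m)+g(n'-n)-v(q-3q_m)=0 .
$$

For large $v$, the left side changes sign between $q=2q_m$ and $q=4q_m$.

*Case iii.* The ↓ input is its own output. An upper-band output for the ↑ input must satisfy

$$
E_+(q)-E_-(q_m)+g(n'-n)-v(q+q_m)=0 .
$$

The left side equals $(1+\Omega/4)^2-vq_m<0$ at $q=0$ and tends to $+\infty$ as $q\to-\infty$. There is therefore a root $q<0$, where the upper band has $s_z<0$.

### Supplementary Note 2

Let $\mu_0$ be the chemical potential of the input, and write

$$
\psi=\exp\Big[-i\lambda t+iq_0\xi-iv\int_0^\tau a\,d\tau'\Big]\,c(\tau).
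$$

Set $d=-i\partial_\xi c$, $\Gamma=2(q+\sigma_z)$ and $\mathcal L(c)=[h(q)+g|c|^2-\mu_0]c$. On each plateau, Eq. (1) is equivalent to

$$
i\dot c=vd,\qquad i\dot d=v(v-\Gamma)d-v\mathcal L(c).
$$

At a step $\Delta a$, $c$ is continuous and $d$ jumps by $-\Delta a\,c$. Ahead of the front, $d=0$.

Define $\tilde c=c-(v-\Gamma)^{-1}d$ and $\tilde d=d-(v-\Gamma)^{-1}\mathcal L(c)$. Then

$$
i\dot{\tilde c}=v(v-\Gamma)^{-1}\mathcal L(c),\qquad
i\dot{\tilde d}=v(v-\Gamma)\tilde d-i(v-\Gamma)^{-1}\frac{d\mathcal L}{d\tau}.
$$

While $|c|\le2\sqrt n$, we have $|d\mathcal L/d\tau|=O(v|d|)$. The matrix $v(v-\Gamma)$ is Hermitian and does not change $|\tilde d|$. So $|\tilde d|$ grows at a rate at most $O(|\tilde d|+1/v)$, and Gronwall's inequality gives $d=O(1)$.

It follows that $c=\tilde c+O(1/v)$ and $i\dot{\tilde c}=\mathcal L(\tilde c)+O(1/v)$, with $O(1/v)$ jumps of $\tilde c$ at the steps. The limiting equation $i\dot c=\mathcal L(c)$ is solved by $\sqrt n\,\chi(\tau)$ times a phase. A second use of Gronwall's inequality puts $c$ within $O(1/v)$ of this solution. For large $v$ the condition $|c|\le2\sqrt n$ therefore persists up to $\tau_1$, which proves Result 2. ∎

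### Supplementary Note 3

We use a modulated-energy argument, in the spirit of Ref. [16]. The interaction enters only through the nonnegative quantity $\mathcal P-\inf\mathcal P$.

Let $\chi_\perp$ be a solution of Eq. (2) orthogonal to $\chi$, and let $\beta=\chi_\perp^\dagger\sigma_z\chi$, so that $|\beta|^2=1-s_z^2$. Up to a time-dependent phase, write

$$
\psi=e^{iq(t)x}\big[\psi_0(x-X,t)\,\chi+\psi_1(x-X,t)\,\chi_\perp\big].
$$

Then $Q=\|\psi_1\|^2$. In the shifted coordinate,

$$
i\partial_t\psi_0=(p^2+W)\psi_0+2\bar\beta\,p\psi_1,\qquad
i\partial_t\psi_1=(p^2-4s_zp+W)\psi_1+2\beta\,p\psi_0 .
$$

Here $W=H_\perp+\omega^2x^2/4+gn+\Phi$, with $n=|\psi_0|^2+|\psi_1|^2$ and $\Phi=V_1(x+X,t)+\omega^2Xx/2$. Kicks are absorbed exactly into $q(t)$.

Define

$$
u_0=p\psi_0+2\bar\beta\psi_1,\qquad u_1=(p-2s_z)\psi_1,\qquad
Y^2=\|u_0\|^2+\|u_1\|^2+\mathcal P-\inf\mathcal P .
$$

Initially $Q=0$ and $Y^2=\varepsilon$. Expanding the squares gives $Y^2=\mathcal E+4Q$, where

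$$
\mathcal E=\|p\psi_0\|^2+\|p\psi_1\|^2+4\,\mathrm{Re}\,\beta\langle\psi_1|p\psi_0\rangle-4s_z\langle\psi_1|p\psi_1\rangle+\mathcal P-\inf\mathcal P
$$

is the energy functional of these equations without $\Phi$. The axial current is $J=2\,\mathrm{Re}(\bar\psi_0u_0+\bar\psi_1u_1)$.

The equation for $\psi_1$ gives

$$
\dot Q=4\,\mathrm{Im}\,\beta\langle\psi_1|p\psi_0\rangle=4\,\mathrm{Im}\,\beta\langle\psi_1|u_0\rangle. \tag{8}
$$

The energy $\mathcal E$ changes only through $\beta$, $s_z$ and the work done by $\Phi$:

$$
\dot{\mathcal E}=4\,\mathrm{Re}\,\dot\beta\langle\psi_1|p\psi_0\rangle-4\dot s_z\langle\psi_1|p\psi_1\rangle-\int J\,\partial_x\Phi .
$$

Expressing $p\psi_0$ and $p\psi_1$ through $u_0$ and $u_1$ produces the extra term $-4Q\,\frac{d}{dt}(|\beta|^2+s_z^2)$, which vanishes. Adding $4\dot Q$ gives

$$
\frac{dY^2}{dt}=4\,\mathrm{Re}\big[(\dot\beta-4i\beta)\langle\psi_1|u_0\rangle\big]-4\dot s_z\langle\psi_1|u_1\rangle-\int J\,\partial_x\Phi. \tag{9}
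$$

Since $i[h,\sigma_z]=\Omega\sigma_y$, we have $\dot s_z=\Omega s_y$ and $\dot\beta=\Omega\,\chi_\perp^\dagger\sigma_y\chi$. Completeness gives $\bar\beta\dot\beta=-\Omega(is_x+s_ys_z)$ and $|\dot\beta|^2=\Omega^2(1-s_y^2)$. Hence

$$
\rho^2:=|\dot\beta-4i\beta|^2+\dot s_z^2=(\Omega+4s_x)^2+16s_y^2 .
$$

The last term of Eq. (9) is at most $2FY$ in magnitude. With $z=2\sqrt Q$, the Cauchy-Schwarz inequality applied to Eqs. (8) and (9) gives

$$
\dot z\le4|\beta|Y\le\kappa Y,\qquad \dot Y\le\rho z+F\le\kappa z+F .
$$

Comparison with the corresponding linear equations proves Eq. (4).

For a smooth travelling profile, $|\partial_xV_1|\le\|\ddot a\|_\infty|x|/v$. The continuity equation gives $\|x\psi(t)\|\le\|x\phi\|+|X|+2\int_0^tY\,dt'$. Inserting these bounds into $F$ closes the linear inequalities with coefficients independent of $g$. Gronwall's inequality and $\varepsilon\le\omega/2$ then give Eq. (5). ∎

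### Supplementary Note 4

*General bound on $\varepsilon$.* Take a density that nearly minimizes $\mathcal P$, and convolve it along $x$ with a Gaussian of variance $1/\omega$. The transverse and interaction energies are convex in the density and invariant under axial translations, so they do not increase. The trap energy rises by $\omega/4$. By convexity, the axial kinetic energy $\int(\partial_x\sqrt n)^2$ is at most that of the Gaussian, which is $\omega/4$. Hence $\varepsilon\le\omega/2$.

*Thomas-Fermi bound in one dimension.* Let $R=2\sqrt\mu/\omega$ and $g=4\mu R/3$. We use the trial density $n=(\mu_1/g)f(r)$, where $r=1-x^2/R_1^2$, $\mu_1=\omega^2R_1^2/4$, and

$$
f(r)=\begin{cases}r,&r\ge b,\\ (r+b)^2/4b,&|r|\le b,\\ 0,&r\le-b.\end{cases}
$$

For $b=0.02$, normalization gives $0.9999R\le R_1\le R$ and $\mu_1/g\le3/(4R_1)$. The kinetic energy is at most

$$
\frac{3}{2R_1^2}\Big[\int_0^{\sqrt{1-b}}\frac{\zeta^2\,d\zeta}{1-\zeta^2}+\frac1b\int_{\sqrt{1-b}}^{\sqrt{1+b}}\zeta^2\,d\zeta\Big]
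\le\frac{3}{4R_1^2}\Big(\ln\frac4b+2b\Big).
$$

Pointwise minimization gives $\inf\mathcal P\ge\mu_1-(\mu_1^2/2g)\int r_+^2\,dx$, where $r_+=\max(r,0)$. Therefore

$$
\mathcal P-\inf\mathcal P\le\frac{\mu_1^2}{g}\int\Big(\frac{f^2}{2}-rf+\frac{r_+^2}{2}\Big)dx\le\frac{\mu b^3}{40\sqrt{1-b}} .
$$

The last step uses that the integrand is supported on $|r|\le b$, where its integral over $r$ is $b^3/30$. With $\mu=0.55$ and $\omega=3.07/3684$ we have $R\approx1780$, and the two contributions sum to $\varepsilon<1.4\times10^{-6}$.

*The staircase with $k=2$.* Here $\Omega^2=64/19$, $q_m^2=15/19$ and $V_1=0$. Since $|X|\le6t$, we have $\sqrt\varepsilon+\int F\,dt<1.19\times10^{-3}$.

For the ↑ input, $s_x=-\Omega/4$ and $|s_y|=q_m|\sin\Omega t|$, so $\kappa^2=\Omega^2+16q_m^2\sin^2\Omega t$. By Cauchy-Schwarz,

$$
\int_0^T\kappa\,dt\le T\sqrt{\Omega^2+8q_m^2}=\frac{\pi\sqrt{184}}{8}.
$$

The hyperbolic sine of this number is below 103, so $\sqrt Q<0.0613$.

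For the ↓ input, $\mathbf s$ moves on a cone whose half-angle has sine $q_m/4$, starting from the point farthest from the south pole. Thus $4|\beta|\le\Omega$ and $\rho\le4|\mathbf s-\mathbf s(0)|\le2q_m<\Omega$. This gives $\int\kappa\,dt\le\pi$ and $\sqrt Q<0.0069$, which establishes Eq. (6).

Finally, the norm of the bare ↑ component after switching is at most

$$
\sqrt{(1-q_m)/2}+\sqrt{Q(1+q_m)/2}<0.296 .
$$

The bare ↓ fraction therefore exceeds 91%. ∎
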